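# The Escape Problem for Linear Dynamical Systems beyond Compact Semialgebraic Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Escape Problem asks whether every orbit of a rational matrix leaves a given semialgebraic set. For compact sets it is known to be complete for the second level of the theory of the reals. We determine what happens without compactness. For diagonalisable matrices the same completeness result holds over arbitrary semialgebraic sets. In general, Hilbert's tenth problem over $\mathbb Q$ reduces to the complement of the Escape Problem. By the recent negative solution of that problem, the Escape Problem is undecidable, as Xia and Zhang conjectured in 2009. This holds for a fixed matrix with a single non-trivial Jordan block, and both for closed sets and for bounded sets.

## 1 Introduction

Let $A$ be a square rational matrix and $K$ a semialgebraic set. A point $x$ is *trapped* if $A^kx\in K$ for all $k\in\mathbb N$. The *Escape Problem* asks whether there is no trapped point. In the language of verification, it asks whether the loop "while $x\in K$ do $x:=Ax$" terminates on all real inputs.

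Tiwari [19] and Braverman [2] proved decidability for convex polyhedra. Xia and Zhang [20] considered conjunctions of strict polynomial inequalities. They gave an algorithm that is complete under a non-degeneracy assumption, and conjectured that the general problem over the reals is undecidable. Hark, Frohn and Giesl [9] settled the complexity for matrices with real spectrum.

For compact $K$, decidability is due to Neumann, Ouaknine and Worrell [13]. D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell [6] proved that the existence of a trapped point is then complete for a class $\exists\forall_{\le}\mathbb R$, and later bounded the escape time [7]. Schaefer and Štefankovič [17] showed that this class equals $\exists\forall\mathbb R$, which has now been placed in the counting hierarchy [15].

Undecidability is known for neighbouring questions, such as termination on integer inputs [20] and repeated visits to a hyperplane from a semialgebraic set of initial points [10]. Those reductions obtain integers from the input or from a finite part of the orbit. Neither source is available here. Inputs are real, and an orbit that is eventually in $K$ already yields a trapped point. We show that the asymptotic behaviour of an orbit can nevertheless force a real number to be rational.

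### 1.1 Overview

An instance consists of a rational matrix $A$ and a Boolean combination of polynomial inequalities defining $K$. As in [6], coefficients are written in binary and exponents in unary. We make no compactness promise.

**Theorem 1.** *The Escape Problem is undecidable. It is undecidable for a fixed matrix whose Jordan form has exactly one non-trivial block, of size two, in each of the following cases:*

1. *$K$ is defined by a conjunction of non-strict inequalities, and so is closed;*
2. *$K$ is bounded and defined by a conjunction of strict inequalities.*

Thus neither half of the compactness assumption in [6] can be dropped, and the conjecture of [20] holds. The next result shows that the Jordan block is needed.

**Theorem 2.** *On the instances in which $A$ is diagonalisable or $K$ is compact, the existence of a trapped point is $\exists\forall\mathbb R$-complete. Equivalently, the Escape Problem on these instances is $\forall\exists\mathbb R$-complete.*

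The compact case is the main theorem of [6], as sharpened in [17]. The new part is the upper bound for arbitrary $K$.

The proof of Theorem 1 has three steps. We fix a rotation of a torus and a family of cubic maps depending on a real number $a$.

First, if $a$ is rational, we construct a map in the family that stays polynomially far from zero along an orbit of the rotation.

Secondly, we use the circle method to show that such a map can exist only if $a$ is rational.

Finally, we express this avoidance property as an instance of the Escape Problem. The resulting reduction is unconditional. Its undecidability consequence uses Theorem 3 below, which comes from two 2026 preprints. We have made no attempt to keep the dimension small.

## 2 Preliminaries

### 2.1 Decision problems over the reals and the rationals

The class $\exists\forall\mathbb R$ consists of the problems that reduce in polynomial time to the truth of $\exists\forall$-sentences over $\mathbb R$. Equivalently, membership can be checked by a polynomial-time constant-free real machine that receives an existential and then a universal tuple of reals [3, 17]. These tuples may encode integers in binary.

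**Theorem 3** (OpenAI [14]; Sun [18] for a fixed number of unknowns). *There is $\nu\in\mathbb N$ such that no algorithm decides whether a given $P\in\mathbb Z[a_1,\dots,a_\nu]$ has a zero in $\mathbb Q^\nu$.*

### 2.2 Mathematical tools

We write $|\cdot|$ for the Euclidean norm and use $O$, $\ll$, $\gg$ and $\asymp$ in the usual way.

Let a lattice in a Euclidean space of fixed dimension $D$ have successive minima $\lambda_i$, and let its dual have minima $\lambda_i^*$. We use the following standard facts [4].

- The covolume is $\asymp\prod_i\lambda_i$, and the covering radius is $\asymp\lambda_D$.
- We have $\lambda_i\lambda^*_{D+1-i}\asymp1$.
- The ball of radius $R$ about the origin contains $\asymp\prod_i\max(1,R/\lambda_i)$ lattice points.

The following estimate belongs to the theory of $G$-functions of Siegel, Galochkin [8] and the Chudnovskys [5]. Appendix A gives a proof by their method.

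**Theorem 4.** *Let $I$ be a non-empty finite set of positive integers and let $\varepsilon>0$. For every sufficiently large integer $b$ and all non-zero integer vectors $h=(h_0,(h_l)_{l\in I})$,*
$$\Big|h_0+\sum_{l\in I}h_l\arctan(l/b)\Big|\gg|h|^{-|I|-\varepsilon}.$$

For Theorem 2 we need a consequence of Masser's bound [12].

**Theorem 5.** *Let $\omega_1,\dots,\omega_n$ be non-zero elements of a number field of degree $D$, with logarithmic heights at most $h$. The lattice $\{e\in\mathbb Z^n:\omega^e=1\}$ has a basis of bitsize polynomial in $n$, $\log D$ and $\log(h+2)$.*

### 2.3 Cubic maps along a rotation

Fix the constants
$$J=1200,\quad m=10^6J,\quad n=10^7Jm,\quad s=2Jmn,\quad r=300s,\quad d=2r+s=601s .$$
Choose $b>2d$ so that Theorem 4 holds with $\varepsilon=0.1$ for every non-empty $I\subseteq\{1,\dots,2d\}$. Put $\theta_l=\frac2\pi\arctan(l/b)$ and $\theta_I=(\theta_l)_{l\in I}$. Then
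$$|h\cdot\theta_I|\gg|h|^{-|I|-0.1}\qquad(0\ne h\in\mathbb Z^I).\tag{1}$$
Let $\theta^{(1)}=(\theta_1,\dots,\theta_d)$ and $\theta^{(2)}=(\theta_{d+1},\dots,\theta_{2d})$.

We split points of $\mathbb R^d$ as $\xi=(u,x,y)\in\mathbb R^r\times\mathbb R^r\times\mathbb R^s$, and likewise write $\theta=(\theta_u,\theta_x,\theta_y)$. Let $\varphi_0\in\mathbb R^d$ have entry $1/2$ in the last coordinate of $u$ and in the last coordinate of $x$, and $0$ elsewhere.

**Definition 6.** Let $a\in\mathbb R$. An *$a$-system* is a map $F=(F_1,\dots,F_J)\colon\mathbb R^d\to\mathbb R^J$ of the form
$$F_\alpha(u,x,y)=\sum_{l=1}^m(c_{\alpha l}\cdot u)\,\big(x^{\mathsf T}B_{\alpha l}\,y+e_{\alpha l}\cdot x\big),$$
where $c_{\alpha l},e_{\alpha l}\in\mathbb R^r$ and $B_{\alpha l}\in\mathbb R^{r\times s}$ satisfy the following conditions.

- **(S1)** For $i\le n$, row $n+i$ of each $B_{\alpha l}$ is $a$ times its row $i$.
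- **(S2)** The $Jm$ vectors $c_{\alpha l}$ are linearly independent. So are the $Jmn$ vectors that occur as the first $n$ rows of the matrices $B_{\alpha l}$.

**Theorem 7.** *There is $\delta>0$ such that the following hold for every $a\in\mathbb R$.*

1. *If $a\in\mathbb Q$, then for each $\theta\in\{\theta^{(1)},\theta^{(2)}\}$ there is an $a$-system $F$ such that $|F(\xi)|\ge k^{-1.7/s}$ for all large $k\in\mathbb N$ and all $\xi\in\varphi_0+k\theta+\mathbb Z^d$ with $|\xi|\le1$.*
2. *Suppose that for each $\theta\in\{\theta^{(1)},\theta^{(2)}\}$ there are an $a$-system $F$ and $\varphi\in\mathbb R^d$ such that $|F(\xi)|\ge k^{-1.8/s}$ for all large $k\in\mathbb N$ and all $\xi\in\varphi+k\theta+\mathbb Z^d$ with $|\xi|\le k^{-\delta}$. Then $a\in\mathbb Q$.*

## 3 Proof of Theorem 7

### 3.1 Showing that rational numbers pass the test

If $h$ is an integer vector and $h\cdot\theta$ is tiny, then $h\cdot\xi$ is close to a half-integer along a long stretch of the orbit. We build two components of $F$ from such vectors and use parity to stop them from being small together. Different pairs of components take turns as time increases.

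Fix $a\in\mathbb Q$ and $\theta$. Call coefficients $(c,B,e)$ *flat* if $B$ satisfies (S1) and
$$c\cdot\theta_u=0,\qquad e\cdot\theta_x=0,\qquad\theta_x^{\mathsf T}B=0,\qquad B\theta_y=0 .$$

**Lemma 8.** *Let $N$ be large, and let two components $F_\alpha,F_{\alpha'}$ have flat coefficients of size $O(1)$. We can change these coefficients by $O(N^{-0.01/s})$, keeping them flat, so that*
$$\max\big(|F_\alpha(\xi)|,|F_{\alpha'}(\xi)|\big)\gg N^{-1.661/s}$$
*for all $0\le k\le N^{1.01}$ and all $\xi\in\varphi_0+k\theta+\mathbb Z^d$ with $|\xi|\le1$.*

*Proof.* Put $N_*=N^{1.02}$, $\mu=N^{0.01/s}$ and $\mu'=N^{1.581/s}$. On a block $I$ of coordinates use the norm
$$\|h\|^2=|h|^2+N_*^2(h\cdot\theta_I)^2 .$$
On $r\times s$ matrices use the tensor product of the norms of the $x$-block and the $y$-block. On flat coefficients these norms agree with the Euclidean ones.

*The lattices.* In this norm $\mathbb Z^I$ has covolume $\asymp N_*$, and (1) gives $\lambda_1\gg N_*^{1/(|I|+1.1)}$. Since the product of the minima is $\asymp N_*$,
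$$\lambda_{|I|}\ll N_*^{2.1/|I|},\qquad\lambda_{|I|-1}\ll N_*^{1.55/|I|}.\tag{2}$$
In particular, the covering radius is $O(\mu)$ whenever $|I|\ge299s$.

In the $x$-block let $M=\{h\in\mathbb Z^r:h_{n+i}=ah_i\text{ for }i\le n\}$. This lattice also has covering radius $O(\mu)$ in its real span $M_{\mathbb R}$. Indeed, since $a$ is rational, we can round the first $2n$ coordinates of a vector of $M_{\mathbb R}$ with error $O(1)$ while staying in $M_{\mathbb R}$. We then restore the scalar product with $\theta_x$ by a change of size $O(1)$ in the other $r-2n\ge299s$ coordinates, and round those.

Call an integer vector *odd* or *even* according to its last coordinate. In $\mathbb Z^r$ and in $M$ we can prescribe this parity at the cost of doubling the rounding error.

By (2), the $y$-block contains $s-1$ independent integer vectors of norm $O(\mu')$. Let $V$ be the lattice they generate, and let $\varpi$ be a unit vector orthogonal to $V$, both with respect to $\|\cdot\|$. The lattice $2M\otimes V$ has covering radius $O(\mu\mu')$ in its span.

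*Rounding.* Consider each coefficient triple $(c,B,e)$ of the two components. Decompose $B=B'+\beta\varpi^{\mathsf T}$ orthogonally, with $B'\in M_{\mathbb R}\otimes V_{\mathbb R}$ and $\beta\in M_{\mathbb R}$. Put $\kappa_1=\mu^2$ and $\kappa_2=\mu^2\mu'$. Choose $C,E\in\mathbb Z^r$, $\Xi\in M$ and $Q\in2M\otimes V$ with
$$\|C-\kappa_1c\|,\ \|E-\kappa_2e\|,\ \|\Xi-\kappa_1\beta\|\ll\mu,\qquad\|Q-\kappa_2B'\|\ll\mu\mu' .$$
We impose the following parities. In both components, $C$ is odd exactly for $l=1$. The vectors $E_{\alpha1}$ and $\Xi_{\alpha'1}$ are odd, and $\Xi_{\alpha1}$ is even.

Replace $(c,B,e)$ by
$$\big(C/\kappa_1,\ \ Q/\kappa_2+\Xi\varpi^{\mathsf T}/\kappa_1,\ \ E/\kappa_2\big).$$
This preserves (S1) and changes the coefficients by $O(1/\mu)$ in the norm $\|\cdot\|$.

*Evaluation.* Write $\xi=k\theta+(z/2,z'/2,z'')$ with integer vectors $z,z',z''$. In each of $z$ and $z'$, the last coordinate is the only odd one.

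We have $k/N_*\le N^{-0.01}$, and $C/\kappa_1$, $E/\kappa_2$, $\Xi/\kappa_1$ and $Q/\kappa_2$ all have norm $O(1)$. So deleting $k\theta$ from the arguments of these four forms costs $O(N^{-0.01})$. With $\tau=\varpi\cdot y$, we obtain for $i\in\{\alpha,\alpha'\}$
$$F_i(\xi)=\frac{X_i}{4\kappa_1\kappa_2}+\frac{\tau\,Y_i}{4\kappa_1^2}+O(N^{-0.01}),$$
where
$$X_i=\sum_l(C_{il}\cdot z)\big(z'^{\mathsf T}Q_{il}z''+E_{il}\cdot z'\big),\qquad Y_i=\sum_l(C_{il}\cdot z)(\Xi_{il}\cdot z').$$
These are integers, and $|Y_i|\ll\kappa_1^2$. By our choice of parities, $X_\alpha$ and $Y_{\alpha'}$ are odd and $Y_\alpha$ is even. Eliminating $\tau$ gives
$$Y_{\alpha'}F_\alpha(\xi)-Y_\alpha F_{\alpha'}(\xi)=\frac{\text{an odd integer}}{4\kappa_1\kappa_2}+O(\kappa_1^2N^{-0.01}).$$
Since $\kappa_1^3\kappa_2=N^{1.661/s}$, the lower bound follows.

The new coefficients violate the flatness equations by $O(1/N_*)$. They are therefore within $O(1/N_*)$ of flat coefficients, and passing to those does not affect the bound. ∎

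*Proof of Theorem 7(1).* Start from a flat $a$-system. To obtain one, take the vectors in (S2) orthogonal to $\theta_u$ and to $\theta_y$ respectively. Fill in rows $n+1,\dots,2n$ by (S1), choose the last row so that $\theta_x^{\mathsf T}B=0$, and set everything else to zero.

Split the $J$ components into 600 pairs and let $N_t=N_0^{1.01^t}$. At step $t=0,1,\dots$ apply Lemma 8 with $N=N_t$ to pair number $t\bmod600$. If $N_0$ is large, the sum of all changes is as small as we wish. The coefficients thus stay bounded and converge, and the limit satisfies (S1) and (S2).

Since $1.01^{600}>300$, the pair treated at step $t$ later changes by $O(N_t^{-3/s})$ in total. Hence the limit satisfies $|F(\xi)|\gg N_t^{-1.661/s}$ for $N_t\le k\le N_{t+1}$. This exceeds $k^{-1.7/s}$ when $t$ is large. ∎

### 3.2 Showing that only rational numbers pass the test

Put $\gamma=1/(10d)$. We use two rotations so that, at every scale, at least one of them is well distributed.

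**Lemma 9.** *For every large $N$, some $\theta\in\{\theta^{(1)},\theta^{(2)}\}$ has the following property: there is no non-zero $h\in\mathbb Z^d$ with $|h|\le N^\gamma$ such that $h\cdot\theta$ is within $N^{-1/2}$ of an integer.*

*Proof.* Suppose that $h_1,h_2$ are such vectors for $\theta^{(1)},\theta^{(2)}$, with nearest integers $j_1,j_2$. Take $(h_1,0)$ if $j_1=0$, and $(j_2h_1,-j_1h_2)$ otherwise. This is a non-zero vector of length $O(N^{2\gamma})$ whose scalar product with $(\theta^{(1)},\theta^{(2)})$ is $O(N^{\gamma-1/2})$. By (1), that product is $\gg N^{-0.4-0.2\gamma}$ in absolute value, a contradiction. ∎

*Proof of Theorem 7(2).* We take $\delta$ sufficiently small in terms of the constants of Section 2.3 only. Implied constants may depend on $a$ and on the two given systems, but not on $N$.

Let $N$ be a large integer. Take $\theta$ from Lemma 9, together with its $F$ and $\varphi$. Put
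$$\rho=N^{-2\delta},\qquad H=N^{1.8/s+\delta},\qquad L=N^{\gamma/10},\qquad G=L^{1/4}.$$
Then $L\le H\le L^{2\cdot10^5}$. By the choice of $m$ and $n$,
$$L^m\ge H^{5J},\qquad G^n\ge H^{10Jm}.\tag{3}$$

Consider the unimodular lattice
$$\Lambda=\{(k,\xi):k\in\mathbb Z,\ \xi\in k\theta+\mathbb Z^d\},\qquad\|(k,\xi)\|^2=k^2/N^2+|\xi|^2/\rho^2 .$$
Its dual lattice and the dual norm are
$$\Lambda^*=\{(j-h\cdot\theta,\,h):j\in\mathbb Z,\ h\in\mathbb Z^d\},\qquad\|(\eta,h)\|_*^2=N^2\eta^2+\rho^2|h|^2 .$$
By Lemma 9, every non-zero dual vector has norm at least $\rho L^{10}$. So $\Lambda$ has covering radius at most $L^{-9}$. In particular, for any convex body containing a ball of radius $L^{-8}$, the number of lattice points in it is comparable to its volume.

Let $\mathcal B(R)=\{v\in\Lambda:\|v\|\le R\}$ and $\mathcal V=N\rho^d$. Then $\#\mathcal B(R)\asymp\mathcal VR^{d+1}$ for $R\ge L^{-8}$.

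**Step 1: a large exponential sum.** Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$, with $\psi(0)>0$ and $\hat\psi\ge0$. For $\sigma\in\mathbb R^J$ put
$$W(k,\xi)=\psi(k/N-2)\prod_i\psi(\xi_i/\rho),\qquad S(\sigma)=\sum_{p\in\Lambda+(0,\varphi)}W(p)\,e^{2\pi i\sigma\cdot F(p)} .$$
Here $F(k,\xi)$ means $F(\xi)$. By hypothesis, every point that contributes to the sum has $|F_\alpha(p)|>1/H$ for some $\alpha$. Fourier inversion therefore gives
$$\int S(\sigma)\prod_\alpha\hat\psi(\sigma_\alpha/H)\,d\sigma=0.\tag{4}$$

Suppose that $|\sigma|\le L^5$. Then the $j$-th derivatives of $We^{2\pi i\sigma\cdot F}$, measured in $\|\cdot\|$, are $O(L^{5j})$. By Poisson summation,
$$S(\sigma)=\int We^{2\pi i\sigma\cdot F}+O(N^{-10}).$$
The integral is non-negative: $\sigma\cdot F$ is a linear form in $x$, so integrating over $x$ first produces values of $\hat\psi$. For $|\sigma|\le1$ the integral is $\gg\mathcal V$, since $F=O(\rho^2)$ on the support of $W$.

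Thus the range $|\sigma|\le L^5$ contributes $\gg\mathcal V$ to (4). The range $|\sigma|>HN^\delta$ is negligible, because $\hat\psi$ decays rapidly. The weight in (4) has total mass $O(H^J)$. Hence there is $\sigma$ with
$$L^5<|\sigma|\le HN^\delta,\qquad|S(\sigma)|\gg\mathcal VH^{-J}.\tag{5}$$

**Step 2: differencing and shrinking.** This step adapts the arguments of Weyl, Davenport and Birch; see [1]. Let $T$ be the third derivative of the polynomial $\sigma\cdot F$. It is a symmetric trilinear form on $\mathbb R^{d+1}$. Let $D(v,w)$ be the $\|\cdot\|_*$-distance from the linear form $T(v,w,\cdot)$ to $\Lambda^*$.

Put $C_0=2\sqrt{d+1}$. Differencing twice, with one application of Cauchy–Schwarz, gives
$$|S(\sigma)|^4\ll\mathcal V\sum_{v,w\in\mathcal B(C_0)}\Big|\sum_pW(p)W(p+v)W(p+w)W(p+v+w)\,e^{2\pi iT(v,w,p)}\Big| .$$
The inner sum is $O(\mathcal V)$. By Poisson summation it is $O(N^{-10})$ unless $D(v,w)\le N^\delta$. So by (5), there are $\gg\mathcal V^2H^{-4J}$ pairs $v,w\in\mathcal B(C_0)$ with $D(v,w)\le N^\delta$.

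For fixed $w$, consider the unimodular lattice
$$\big\{(v,\ T(v,w,\cdot)-v^*):v\in\Lambda,\ v^*\in\Lambda^*\big\},$$
with the Euclidean norm obtained from $\|\cdot\|$ and $\|\cdot\|_*$. Since $T$ is symmetric, this lattice is self-dual for the standard symplectic form, and so is isometric to its dual. Therefore $\lambda_{d+1}\lambda_{d+2}\asymp1$, whence $\lambda_{d+2}\gg1$.

It follows that shrinking a ball from radius $2N^\delta$ to radius $1/L$ divides its number of lattice points by at most $N^{O(\delta)}L^{d+1}$. Distinct points in the smaller ball have distinct $v$. Summing over $w$, we find at least $\mathcal V^2L^{-d-1}H^{-4J-1}$ pairs
$$v\in\mathcal B(1/L),\quad w\in\mathcal B(C_0)\quad\text{with}\quad D(v,w)\le1/L .$$

Choose $\alpha_0$ with $|\sigma_{\alpha_0}|$ maximal. Write $u(v)$ and $y(v)$ for the corresponding blocks of $v$. Call $v$ *degenerate* if $|c_{\alpha_0l}\cdot u(v)|\le\rho L^{-2}$ for all $l$. By (S2), only $O(\mathcal VL^{-d-1-m})$ elements of $\mathcal B(1/L)$ are degenerate. By (3), they account for a negligible share of the pairs.

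We can therefore fix a non-degenerate $v\in\mathcal B(1/L)$ such that
$$\mathcal R=\{w\in\mathcal B(C_0):D(v,w)\le1/L\}\quad\text{satisfies}\quad\#\mathcal R\ge\mathcal VH^{-5J}.$$

**Step 3: two integer vectors with ratio close to $a$.** For $g\in\mathbb Z^n$ define $g^0,g^1\in\Lambda$ by $k=0$, $u=0$, $y=0$, and by $x=(g,0,0)$ and $x=(0,g,0)$ respectively. By (S1), for $i=0,1$,
$$T(v,g^i,p)=a^i\big(U(g)\cdot u(p)+Y(g)\cdot y(p)\big),$$
where $a^0=1$. Writing $B^\circ_{\alpha l}$ for the first $n$ rows of $B_{\alpha l}$, we have
$$U(g)=\sum_{\alpha,l}\sigma_\alpha\big(g^{\mathsf T}B^\circ_{\alpha l}\,y(v)\big)\,c_{\alpha l},\qquad Y(g)=\sum_{\alpha,l}\sigma_\alpha\big(c_{\alpha l}\cdot u(v)\big)\,B^{\circ\mathsf T}_{\alpha l}\,g .$$

Let $g$ range over $\mathbb Z^n\cap[0,G]^n$. The pair $(U(g),\,Y(g)\cdot\theta_y)$ lies in a space of dimension $Jm+1$ and has size $O(GHN^\delta)$. Cover its range by at most $H^{2(Jm+1)}$ cells of diameter $1/L$. By (3), some cell receives at least $H^{21J}$ vectors $g$.

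Let $t=\lceil G/\rho\rceil$. For each of these $g$, write $g^i=tw_i+w_i'$, where $w_i$ is a point of $\Lambda$ nearest to $g^i/t$. Then $\|w_i\|=O(1)$ and $\|w_i'\|\le tL^{-9}\le1$. The sets
$$(w_0,w_0',w_1,w_1')+\mathcal R^4$$
each have at least $\mathcal V^4H^{-20J}$ elements, and all of them lie in one set of $O(\mathcal V^4)$ elements. So the sets belonging to two distinct vectors intersect.

Let $g\ne0$ now denote the difference of those two vectors. Both $g^0$ and $g^1$ lie in $t(\mathcal R-\mathcal R)+(\mathcal R-\mathcal R)$, and $D(v,\cdot)$ is even and subadditive. Hence
$$D(v,g^i)\le2(t+1)/L,\qquad|U(g)|\le1/L,\qquad|Y(g)\cdot\theta_y|\le1/L .$$
Since $t/(\rho L)\ll L^{-3/4}N^{4\delta}$, there are $h_i\in\mathbb Z^d$ and $j_i\in\mathbb Z$ with
$$\big|h_i-a^i(U(g),0,Y(g))\big|\le L^{-1/2},\qquad|j_i-h_i\cdot\theta|\le1/N .$$
The $u$- and $x$-blocks of $h_i$ are integral and of size $o(1)$, so they vanish. Then $h_i\cdot\theta=o(1)$, so $j_i=0$.

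By (S2), (5) and the non-degeneracy of $v$, we have $|Y(g)|\gg|\sigma|\rho L^{-2}\ge L^2$. Thus $h_0\neq0$. Also $|Y(g)|\ll GHN^\delta$. Regarding $h_0$ and $h_1$ as elements of $\mathbb Z^s$, we have shown that
$$0<|h_0|\le N^{1.81/s},\qquad|h_1-ah_0|\le1,\qquad|h_i\cdot\theta_y|\le1/N.\tag{6}$$

**Step 4: rationality.** Put $X=N^{0.95/s}$. By (1),
$$h\in\mathbb Z^s\setminus\{0\}\ \text{ and }\ |h\cdot\theta_y|\le N^{-0.99}\quad\Longrightarrow\quad|h|>2X.\tag{7}$$
In particular $R:=|h_0|>2X$. By Dirichlet's theorem there are integers $p,q$ with $1\le q\le R/X$ and $|qa-p|\le X/R$. Note that $q\le N^{0.86/s}\le X$. The vector
$$h=qh_1-ph_0=q(h_1-ah_0)+(qa-p)h_0$$
has length at most $2X$, and $|h\cdot\theta_y|\le(q+|p|)/N\le N^{-0.99}$. By (7) it is zero. Now (6) gives $|a-p/q|\le1/R$.

So every large $N$ yields a fraction $p/q$ and a number $R\in[X,N^{1.81/s}]$ with
$$q\le R/X,\qquad|a-p/q|\le1/R .$$
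We finish as in Khintchine's proof that singular real numbers are rational [11]. Let $p'/q'$, $R'$ and $X'$ belong to $N+1$. If $p/q\ne p'/q'$, then
$$1\le qq'\Big(\frac1R+\frac1{R'}\Big)\le\frac{R+R'}{XX'}\ll N^{-0.09/s},$$
which is false for large $N$. The fractions are thus eventually constant. They converge to $a$, so $a\in\mathbb Q$. ∎

## 4 The complexity of deciding the Escape Problem

### 4.1 Undecidability

**Theorem 10.** *For every $\nu$ there is a rational matrix $A$, with exactly one non-trivial Jordan block, of size two, and with all eigenvalues of modulus one, that has the following property. From $P\in\mathbb Z[a_1,\dots,a_\nu]$ one can compute a finite system of strict polynomial inequalities such that:*

- *if $P$ has a rational zero, then the solution set $K_>$ of the system has a trapped point;*
- *if the solution set $K_\ge$ of the corresponding non-strict system has a trapped point, then $P$ has a rational zero.*

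*Proof.* The state consists of three kinds of variables.

- There is a clock $(t,t')$, which $A$ maps to $(t+t',t')$.
- There are $w_1,\dots,w_{2d}\in\mathbb C\cong\mathbb R^2$. The matrix $A$ multiplies $w_l$ by $(b+il)/(b-il)=e^{i\pi\theta_l}\in\mathbb Q(i)$.
- The remaining variables are left unchanged by $A$. They are $a_1,\dots,a_\nu$, a variable $z$, and the coefficients of maps $F^{ij}$ of the shape in Definition 6, for $i\le\nu$ and $j\in\{1,2\}$. Rows $n+1,\dots,2n$ of the matrices in $F^{ij}$ are not variables. They are defined by (S1) with $a=a_i$.

Let $\Gamma$ be the product of the Gram determinants of all the families in (S2), over all $F^{ij}$. Put $\tau_l=\operatorname{Im}w_l/\operatorname{Re}w_l$, and split $\tau$ into two halves $\tau^{(1)},\tau^{(2)}$. Let $p=\lceil1/\delta\rceil$. Let $\Theta$ be the Taylor polynomial of $\arctan$ of order $2p$, applied coordinatewise. The system is
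$$t'>1,\qquad|w_l|^2>1,\qquad z\Gamma>1,\qquad tP(a_1,\dots,a_\nu)^2<1,$$
$$t\,|\tau^{(j)}|^{2p}+t^7\,\big|F^{ij}(\Theta(\tau^{(j)}))\big|^{4s}>1\qquad(i\le\nu,\ j=1,2).\tag{8}$$
We clear denominators in (8) by an even power of the product of the $\operatorname{Re}w_l$ that occur in it. The inequality involving $P$ is a variant of a device from [20].

Consider an orbit on which all $w_l\ne0$. At time $k$ we have $\tau^{(j)}=\tan(\pi\xi)$ coordinatewise, where $\xi\in\varphi+k\theta^{(j)}+\mathbb Z^d$ and $\varphi$ is determined by the initial arguments of the $w_l$. For small $\xi$,
$$\Theta(\tau^{(j)})=\pi\xi+O(|\xi|^{2p}).$$
Note also that $F$ is an $a$-system if and only if $\xi\mapsto F(\pi\xi)$ is one.

Suppose that $P$ has a rational zero $(a_i)$. Choose $F^{ij}$ so that $\xi\mapsto F^{ij}(\pi\xi)$ is the $a_i$-system given by Theorem 7(1) for $\theta^{(j)}$. Start with $t=0$, $t'=2$, $|w_l|=2$, both phases equal to $\varphi_0$, and $z$ large. All inequalities other than (8) hold at all times.

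Each $e^{i\pi\theta_l}$ lies in $\mathbb Q(i)\setminus\{\pm1,\pm i\}$, so it is not a root of unity. Hence $\operatorname{Re}w_l\ne0$ for large $k$. If the first summand in (8) is at most $1$, then we can take $\xi$ with $|\xi|^{2p}=O(1/k)$. In that case the second summand is $\gg k^{7-6.8}$. So (8) holds for all large $k$, and a late point of the orbit is trapped in $K_>$.

Conversely, take an orbit that stays in $K_\ge$. Then $t\asymp k$ for large $k$, so $P(a_1,\dots,a_\nu)=0$. All $w_l$ are non-zero. Since $\Gamma\neq0$, each $F^{ij}$ is an $a_i$-system.

Let $k$ be large and $|\xi|\le k^{-\delta}$. The first summand in (8) is then $O(1/k)$, so $|F^{ij}(\Theta(\tau^{(j)}))|\gg k^{-1.75/s}$. Hence $|F^{ij}(\pi\xi)|\ge k^{-1.8/s}$. By Theorem 7(2), every $a_i$ is rational. ∎

*Proof of Theorem 1.* Since $K_>\subseteq K_\ge$, each of these sets has a trapped point if and only if $P$ has a rational zero. Theorem 3 now gives case 1.

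For case 2, take the matrix $\frac12\operatorname{diag}(1,A)$ and the bounded set
$$\{(x_0,x):x_0>0,\ \ x_0^2+|x|^2<1,\ \ x/x_0\in K_>\},$$
with denominators cleared by powers of $x_0$. If $(x_0,x)$ is trapped in this set, then $x/x_0$ is trapped in $K_>$. Conversely, the orbits of $A$ grow at most linearly. So if $x$ is trapped in $K_>$, then a small positive multiple of $(1,x)$ is trapped in the new set. ∎

### 4.2 Membership in $\exists\forall\mathbb R$

We now turn to Theorem 2. In this subsection $n$ is the dimension of $A$, and $\mathcal P$ is the set of polynomials defining $K$. Their degrees are at most $D$. As in [16, 20], we study the dominant terms along an orbit. A generic choice of initial phase removes the non-degeneracy assumption of [20].

Let $\mathcal E\subseteq\mathbb R^n$ be spanned by the real and imaginary parts of the eigenvectors of $A$. If $A$ is diagonalisable, then $\mathcal E=\mathbb R^n$. If $K$ is compact, then the limit points of a trapped orbit are trapped, and the Jordan form shows that they lie in $\mathcal E$. It therefore suffices to decide, for arbitrary $A$ and $K$, whether $\mathcal E$ contains a trapped point.

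A *presentation* consists of non-zero roots $\lambda_1,\dots,\lambda_n$ of $(X-1)\det(XI-A)$ and vectors $x_j\in\mathbb C^n$, possibly zero, with $Ax_j=\lambda_jx_j$. From time $1$ onwards, the orbits in $\mathcal E$ are exactly the sequences $\operatorname{Re}\sum_j\lambda_j^kx_j$.

Write $\lambda_j=\rho_j\omega_j$ with $\rho_j>0$ and $|\omega_j|=1$. Let $\mathcal L=\{e\in\mathbb Z^n:\omega^e=1\}$. By Kronecker's theorem, the closure of $\{\omega^k:k\in\mathbb N\}$ is the group
$$T=\{z\in\mathbb C^n:|z_j|=1\text{ for all }j,\ z^e=1\text{ for all }e\in\mathcal L\},$$
and every non-empty open subset of $T$ is visited infinitely often. Let $T_0$ be the identity component of $T$. By Theorem 5, $\mathcal L$ has a basis of polynomial bitsize. So there is a computable bound $W$, of polynomial bitsize, such that the cosets $\omega^jT_0$ with $0\le j<W$ exhaust $T$.

Choose $w\in\mathbb Z^n$ with
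$$\operatorname{sign}(w\cdot e)=\operatorname{sign}(\rho^e-1)\qquad\text{for all }e\in\{-D,\dots,D\}^n.\tag{9}$$
This homogeneous linear system has the real solution $(\log\rho_j)_j$ and coefficients bounded by $D$. It therefore has an integer solution of polynomial bitsize. Put
$$x(z,\varepsilon)=\operatorname{Re}\sum_j\varepsilon^{-w_j}z_jx_j .$$

**Lemma 11.** *There is a trapped point in $\mathcal E$ if and only if some presentation and some $\varepsilon_0>0$ satisfy the following, for all $0\le j<W$, $z\in T_0$ and $0<\varepsilon<\varepsilon_0$:*
$$\Big(\bigwedge_{P\in\mathcal P}P(x(\omega^jz,\varepsilon))^2\ge\varepsilon\,P(x(\omega^j,\varepsilon))^2\Big)\ \Longrightarrow\ x(\omega^jz,\varepsilon)\in K.\tag{10}$$

*Proof.* Expand $P(\operatorname{Re}\sum_j\rho_j^kz_jx_j)$ and group the terms by their growth rate $\rho^e$. By (9), expanding $P(x(z,\varepsilon))$ in powers of $\varepsilon$ gives the same groups in the same order.

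On a coset $C$ of $T_0$, let $f_{P,C}$ be the coefficient of the fastest-growing group that does not vanish identically on $C$. If there is no such group, let $f_{P,C}=0$. For some $\kappa<1$, and uniformly in $z\in C$,
$$P\Big(\operatorname{Re}\sum_j\rho_j^kz_jx_j\Big)=(\rho^e)^k\big(f_{P,C}(z)+O(\kappa^k)\big),\qquad P(x(z,\varepsilon))=\varepsilon^{-w\cdot e}\big(f_{P,C}(z)+O(\varepsilon)\big).$$
Both expressions vanish identically on $C$ if $f_{P,C}=0$.

Call $z\in C$ *generic* if none of the non-zero functions $f_{P,C}$ vanishes at $z$. Generic points form an open set of full measure. Call the presentation *good* if, at every generic point, the signs of the $f_{P,C}$ satisfy the formula defining $K$. Goodness is preserved by *twisting*, that is, by replacing each $x_j$ with $z_jx_j$ for some $z\in T_0$. We show that each side of the lemma is equivalent to the existence of a good presentation.

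If a presentation is not good, then the signs violate the formula on an open set where the non-zero $f_{P,C}$ are bounded away from zero. The sequence $\omega^k$ visits this set infinitely often, so the orbit leaves $K$ infinitely often.

Suppose that the presentation is good. For a non-zero trigonometric polynomial $f$ on a torus, the set $\{|f|<\eta\}$ has measure $O(\eta^c)$ for some $c>0$. By the Borel–Cantelli lemma, almost every $z\in T_0$ satisfies $|f_{P,C}(\omega^kz)|\ge\kappa^{k/2}$ for all large $k$, where $C=\omega^kT_0$, whenever $f_{P,C}\ne0$. The orbit twisted by such a $z$ is eventually in $K$.

Next suppose that (10) holds. At a generic point $\omega^jz$, the premise of (10) holds for small $\varepsilon$, and each $P(x(\omega^jz,\varepsilon))$ has the sign of $f_{P,C}(\omega^jz)$. So the presentation is good.

Finally, take a good presentation and twist it so that all $\omega^j$ with $j<W$ are generic. Whenever $f_{P,C}\ne0$, the premise of (10) gives $|f_{P,C}(\omega^jz)+O(\varepsilon)|\gg\sqrt\varepsilon$, uniformly in $j$ and $z$. For all $\varepsilon$ below some $\varepsilon_0$, the point $\omega^jz$ is therefore generic and the signs agree. This proves (10). ∎

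*Proof of Theorem 2.* Hardness is known. The reduction in [6] produces an orthogonal matrix and a compact set, and $\exists\forall_\le\mathbb R=\exists\forall\mathbb R$ by [17].

For membership, existentially guess a presentation, the numbers $\rho_j$, $\omega_j$ and $\varepsilon_0$, the vector $w$, and two integer $n\times n$ matrices $E$ and $\Gamma$ of polynomial bitsize. Check that the rows of $E$ lie in $\mathcal L$ and that $E^{\mathsf T}E+\Gamma\Gamma^{\mathsf T}$ is invertible. Universally check (9). Also check universally that $\omega^e=1$ implies $e^{\mathsf T}\Gamma=0$, for all $e$ within the bound of Theorem 5.

These checks force the columns of $\Gamma$ to span $\mathcal L^\perp$. Suitable $E$ and $\Gamma$ exist by Theorem 5 and Cramer's rule. Writing $\Gamma_i$ for the rows of $\Gamma$, we then have
$$T_0=\{(\zeta^{\Gamma_1},\dots,\zeta^{\Gamma_n}):\zeta\in\mathbb C^n,\ |\zeta_1|=\dots=|\zeta_n|=1\}.$$
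It remains to check (10) universally over $j$, $\zeta$ and $\varepsilon$. All powers are computed by repeated squaring, so the verification takes polynomially many real operations. ∎

## A Proof of Theorem 4

Let $j=|I|$, $f_l(z)=\arctan(lz)$ and $D(z)=\prod_{l\in I}(1+l^2z^2)$. The function $f_l$ has logarithmic singularities at $\pm i/l$, so $1$ and the $f_l$ are linearly independent over $\mathbb C(z)$. Fix a small $\eta>0$. The letter $C$ denotes constants depending only on $I$ and $\eta$.

**The auxiliary function.** For large $N$ put $M=\lceil(j+1-\eta)N\rceil$. The first $M$ Taylor coefficients of the $f_l$ have size and common denominator at most $C^N$. Siegel's lemma gives $P_0,P_l\in\mathbb Z[z]$, not all zero, of degree at most $N$ and with coefficients at most $C^N$, such that
$$R=P_0+\sum_lP_lf_l$$
vanishes to order at least $M$ at $0$. Write $R^{(k)}=P_{0,k}+\sum_lP_l^{(k)}f_l$ with $P_{0,k}\in\mathbb Q(z)$, and put $v_k=(P_{0,k},(P_l^{(k)})_l)$. By Leibniz's rule, the entries of $\operatorname{lcm}(1,\dots,k)\,D^kv_k/k!$ are integer polynomials of degree at most $N+2jk$.

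**Independence.** Let $p_1,\dots,p_i$ be a basis of the $\mathbb Q$-span of the $P_l$, $l\in I$. Let $\Omega$ be the Wronskian of $R,p_1,\dots,p_i$. It is non-zero, since $R\neq0$ and $R$ is not a polynomial when $i\ge1$.

Column operations remove the $f_l$ from $\Omega$. So $D^i\Omega$ is a polynomial of degree at most $(i+1)N+2ji$. It vanishes to order at least $M-i$ at $0$. For large $N$ this forces $i=j$, and we may take the $P_l$ themselves as the basis. It also shows that $\Omega$ vanishes to order at most $\eta N+O(1)$ at $1/b$.

The $t$-th derivative of $\Omega$ is a sum of determinants $\det(v_{k_0},\dots,v_{k_j})$ with all indices at most $j+t$. Hence the vectors $v_k(1/b)$ with $k\le K:=\lfloor2\eta N\rfloor$ span $\mathbb Q^{j+1}$.

**Small linear forms.** Put $\ell(h)=h_0+\sum_lh_lf_l(1/b)$, so that $\ell(v_k(1/b))=R^{(k)}(1/b)$. For large $b$ and $k\le K$, Cauchy's estimates give
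$$|v_k(1/b)|/k!\le C^N,\qquad|R^{(k)}(1/b)|/k!\le C^Nb^{K-M}.$$
Multiply $v_k(1/b)$ by $b^{N+2jK}\operatorname{lcm}(1,\dots,k)D(1/b)^k/k!$. Take $b\ge C^{1/\eta}$ and put $\eta'=(4j+4)\eta$. We obtain $j+1$ independent integer vectors $u$ with
$$|u|\le b^{(1+\eta')N},\qquad|\ell(u)|\le b^{-(j-\eta')N}.$$

Given a non-zero integer vector $h$, complete it to a basis of $\mathbb Q^{j+1}$ by $j$ of these vectors. The determinant of this basis is a non-zero integer. It does not change if the coordinate with index $0$ is replaced by $\ell$. Expanding along that coordinate gives
$$1\ll|\ell(h)|\,b^{j(1+\eta')N}+|h|\,b^{-(1-j\eta')N}.$$
Take the least admissible $N$ for which the second term is below a sufficiently small constant. Then $b^N\ll|h|^{1/(1-j\eta')}$, and so
$$|\ell(h)|\gg|h|^{-j(1+\eta')/(1-j\eta')}.$$
For small $\eta$ the exponent is at least $-j-\varepsilon$. ∎
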